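\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hausdorff and topological dimension of Anosov limit sets]{Anosov Limit Sets with Hausdorff Dimension Arbitrarily Close to the Topological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary cubulated hyperbolic group whose boundary has topological dimension $k$. We determine how small an Anosov limit set of $\Gamma$ can be. After passing to a finite-index subgroup, the following hold:
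\begin{itemize}
\item The infimum of the Hausdorff dimensions of the limit sets of projective Anosov representations is exactly $k$. It is approached by strongly irreducible orthogonal representations of bounded dimension. In particular, the conformal dimension of $\partial\Gamma$, which is a lower bound for Kleinian groups, is no obstruction in higher rank.
\item The critical exponent of $\log(\sigma_1/\sigma_{j+1})$ can be made arbitrarily small if and only if $j$ is at least the virtual cohomological dimension of $\Gamma$.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a convex cocompact group $\Gamma$ of isometries of real hyperbolic space, the work of Patterson~\cite{Pat} and Sullivan~\cite{Sul} identifies the Hausdorff dimension of the limit set with the growth rate of orbits. The abstract group restricts how small this number can be. By Szpilrajn~\cite{Szp}, it is at least the topological dimension $\dim\partial\Gamma$, which equals $\vcd(\Gamma)-1$ by Bestvina--Mess~\cite{BM}. Equality forces the limit set to be a round sphere (Kapovich~\cite{Kap}). There is also a stronger bound: the limit set is quasisymmetric to $\partial\Gamma$, so its Hausdorff dimension is at least the conformal dimension of $\partial\Gamma$. Bourdon~\cite{Bou} found hyperbolic groups with one-dimensional boundary and arbitrarily large conformal dimension.

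We study the corresponding problem for the Anosov representations of Labourie~\cite{Lab} and Guichard--Wienhard~\cite{GW}. Write $\sigma_1\ge\dots\ge\sigma_d$ for singular values and $|\gamma|$ for word length. Following \cite{KLP,BPS}, a representation $\rho:\Gamma\to\mathsf{GL}(d,\mathbb R)$ is \emph{projective Anosov} if $\log\frac{\sigma_1}{\sigma_2}(\rho(\gamma))$ grows at least linearly in $|\gamma|$. Then $\Gamma$ is hyperbolic, and $\partial\Gamma$ embeds equivariantly in $\mathbb{RP}^{d-1}$ as the \emph{limit set} $\Lambda^1(\rho)$. Its Hausdorff dimension $\dim_H$ and upper box dimension $\overline{\dim}_B$ are taken in the angular metric.

The \emph{affinity exponent} $\alpha(\rho)$ is the abscissa of convergence of
\[
\sum_{\gamma\in\Gamma}\Big(\frac{\sigma_2}{\sigma_1}\cdots\frac{\sigma_p}{\sigma_1}\Big(\frac{\sigma_{p+1}}{\sigma_1}\Big)^{s-(p-1)}\Big)(\rho(\gamma)),\qquad p=\min\{\lceil s\rceil,d-1\}.
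\]

\begin{theorem}[{Pozzetti--Sambarino--Wienhard~\cite[Theorem~B]{PSW2}}]\label{psw}
Every projective Anosov representation satisfies $\dim_H\Lambda^1(\rho)\le\alpha(\rho)$.
\end{theorem}

Here is a selection of what is known about these dimensions.
\begin{enumerate}
\item Equality holds in Theorem~\ref{psw} for irreducible representations when $d=3$ (Li--Pan--Xu~\cite{LPX}), and for several classes with Lipschitz limit set (\cite{PSW2} and Stamatiou~\cite{Sta}). Li--Pan--Zhang~\cite{LPZ} proved the analogous formula for self-affine sets in $\mathbb R^d$ with Zariski dense linear parts and the strong open set condition.
\item Under conformality assumptions, $\dim_H\Lambda^1(\rho)$ is the critical exponent of the first simple root. See Pozzetti--Sambarino--Wienhard~\cite{PSW1} for hyperconvex representations and Yao~\cite{Yao} for non-folding ones.
\item Yao~\cite{Yao} studied the extreme values. The value $d-1$ occurs only for cocompact lattices of $\mathsf{PGL}(2,\mathbb R)$ (see also Ledrappier--Lessa~\cite{LL}). An irreducible Anosov representation of a closed surface group in $\mathsf{PGL}(3,\mathbb R)$ attains the least possible value $1$ only if it is Hitchin.
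\item The lower bound $\dim\partial\Gamma$ is approached by Schottky groups. It is attained by uniform rank-one lattices, by groups dividing strictly convex domains~\cite{Ben}, and by $\mathbb H^{p,q}$-convex cocompact groups with boundary $S^{p-1}$ (see \cite{DGK,Sta}).
\end{enumerate}

In all the examples in (4), the boundary is a Cantor set or a sphere. Without a group action, the topological dimension of any compact metrizable space is the infimum of the Hausdorff dimensions of its metrics~\cite{Szp}. This suggests the following.

\begin{question}\label{question}
Is $\dim\partial\Gamma$ the infimum of the Hausdorff dimensions of Anosov limit sets of $\Gamma$? Or is there a further obstruction, as there is for Kleinian groups?
\end{question}

A group is \emph{cubulated} if it acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex. Douba--Fl\'echelles--Weisman--Zhu~\cite{DFWZ} showed that every cubulated hyperbolic group has a projective Anosov representation. We answer Question~\ref{question}, up to finite index, for this whole class.

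\begin{theorem}\label{main}
Let $\Gamma$ be a non-elementary cubulated hyperbolic group and let $k=\dim\partial\Gamma$. There are a finite-index subgroup $\Gamma'$ and an integer $d$ such that, for every $\epsilon>0$, some faithful, strongly irreducible, projective Anosov representation $\rho:\Gamma'\to\mathsf O(p,q)$ with $p+q\le d$ satisfies
\[
k\le\dim_H\Lambda^1(\rho)\le\overline{\dim}_B\Lambda^1(\rho)<k+\epsilon
\qquad\text{and}\qquad\alpha(\rho)<k+\epsilon.
\]
Thus the infimum of $\dim_H\Lambda^1(\rho)$ over all projective Anosov representations of $\Gamma'$ is $\vcd(\Gamma)-1$.
\end{theorem}

\begin{remark}
When $\vcd(\Gamma)=2$, we obtain limit sets of dimension less than $1+\epsilon$. This covers one-ended finitely presented $C'(1/6)$ groups~\cite{Wise} and random groups at density less than $1/6$~\cite{OW}. It also covers Bourdon's groups, whose limit sets are then Menger curves of Hausdorff dimension close to $1$, however large the conformal dimension of the boundary is.
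\end{remark}

Theorem~\ref{main} is deduced from a statement about singular values.

\begin{theorem}\label{singular}
Let $\Gamma$ and $k$ be as above. There are a torsion-free finite-index subgroup $\Gamma'$, a constant $c>0$, and a representation $\Gamma'\to\mathsf{GL}(d,\mathbb Z[t])$ with the following property. For all large real $t$, the specialization $\rho_t$ is projective Anosov, preserves a nondegenerate quadratic form, and satisfies
\[
\log\frac{\sigma_1}{\sigma_{k+2}}(\rho_t(\gamma))\ge c\,(\log t)\,|\gamma|-C_t\qquad(\gamma\in\Gamma')
\]
for some constant $C_t$.
\end{theorem}

The index $k+2$ is optimal, so singular values detect cohomological dimension. Let $\delta_j(\rho)$ be the abscissa of convergence of $\sum_\gamma\big(\frac{\sigma_{j+1}}{\sigma_1}(\rho(\gamma))\big)^s$, that is, the critical exponent of the sum of the first $j$ simple roots.

\begin{corollary}\label{dichotomy}
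Let $\rho$ range over the projective Anosov representations of $\Gamma'$ of dimension greater than $j\ge1$. If $j<\vcd(\Gamma)$, then always $\delta_j(\rho)\ge\vcd(\Gamma)-j$. If $j\ge\vcd(\Gamma)$, then $\inf_\rho\delta_j(\rho)=0$.
\end{corollary}

For surface groups this behaviour is visible in the Hitchin component of $\mathsf{PGL}(3,\mathbb R)$, where $\delta_1=1$ (Potrie--Sambarino~\cite{PS}) while $\delta_2$ can tend to $0$ (Nie~\cite{Nie}, Zhang~\cite{Zha}). Nie's examples, like ours, come from reflection groups with diverging Cartan matrices.

\begin{remark}
We do not determine when the infimum in Theorem~\ref{main} is attained, nor whether one can always take $\Gamma'=\Gamma$.
\end{remark}

The dimension of the cube complex may be much larger than $k$, so the number $k$ has to come from the boundary. In Section~\ref{secgates} we cover the space of geodesics by $k+1$ invariant families of product sets, called gates, so that the gates of one family are nested along each geodesic. This is in the spirit of the embeddings into products of trees and quasi-trees of Buyalo--Dranishnikov--Schroeder~\cite{BDS} and Bestvina--Bromberg--Fujiwara~\cite{BBF}. In Section~\ref{seccoxeter} we modify the Haglund--Wise construction~\cite{HW} to obtain a right-angled Coxeter group whose generators record the gates. In Section~\ref{secsingular} we give successive gates a Cartan entry of size $t$. For a segment passing $N$ gates, we find roughly that $\sigma_1\ge t^{N/(k+1)}$ and $\sigma_1\cdots\sigma_{k+2}\le t^N$. Hence $\sigma_{k+2}$ is much smaller than $\sigma_1$.

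\section{Notation and Conventions}

Throughout, $\Gamma$ is a non-elementary hyperbolic group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex $X$, and $k=\dim\partial\Gamma$. Distances $d_X$ and geodesics refer to the $1$-skeleton, which is a locally finite hyperbolic graph with boundary $\partial X=\partial\Gamma$.

\subsection{Separability}

\begin{theorem}[Agol~\cite{Agol}, Haglund--Wise~\cite{HW}, Minasyan~\cite{Min}]\label{separable}
A cubulated hyperbolic group is residually finite, and every double coset of two quasiconvex subgroups is closed in its profinite topology.
\end{theorem}

We may therefore assume that $\Gamma$ is torsion-free. A subgroup has \emph{displacement greater than $R$} if each of its non-trivial elements moves every vertex by more than $R$. By residual finiteness, such finite-index subgroups exist for every $R$.

\subsection{Hyperplanes}
Let $\mathcal H$ be the set of hyperplanes of $X$, and let $N(H)$ be the set of endpoints of the edges dual to $H\in\mathcal H$. We use the following standard facts. The set $N(H)$ is convex, and the stabilizer of $H$ is quasiconvex. An edge path is geodesic exactly when it crosses no hyperplane twice. At most $\dim X$ hyperplanes cross pairwise.

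Put $\Delta(H,H')=0$ if $H$ and $H'$ are equal or cross. Otherwise let $\Delta(H,H')$ be the largest $m$ for which there are hyperplanes $H=H_0,H_1,\dots,H_m=H'$ bounding a strictly nested sequence of half-spaces. In such a longest chain, $\Delta(H_i,H_j)=|i-j|$. If the $i$-th and $j$-th edges of a geodesic are dual to $H$ and $H'$, then $\Delta(H,H')\le|i-j|$. Also $d_X(N(H),N(H'))\le\Delta(H,H')\dim X$, so there are finitely many $\Gamma$-orbits of pairs with $\Delta$ below a given bound.

\subsection{Lines and visual metrics}
A \emph{line} is a geodesic $\ell:\mathbb Z\to X$, with endpoints $\ell^-$ and $\ell^+$. Let $\mathcal G$ be the space of pairs of distinct points of $\partial X$. The group $\Gamma\times\mathbb Z/2$ acts on $\mathcal G$, the second factor exchanging the two points. This factor acts trivially on $X$, and we denote its action on any set by a bar. For a vertex $v$, the set $\mathcal L_v\subset\mathcal G$ of endpoint pairs of lines through $v$ is compact.

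Fix an equivariant family of visual metrics $d_v$ on $\partial X$, indexed by the vertices, with $d_v(x,y)$ uniformly comparable to $e^{-a(x|y)_v}$ for some $a>0$. By tree approximation there are constants $c_0>0$, $C\ge1$ and integers $b,\delta\ge1$ such that:
\begin{enumerate}
\item[(V1)] If $\ell$ contains $v$, then $d_v(\ell^-,\ell^+)\ge4c_0$. If $d_v(\ell^-,\ell^+)\ge c_0$, then $\ell$ comes within $b$ of $v$.
\item[(V2)] $d_w\le Ce^{a\,d_X(v,w)}d_v$ for all vertices $v,w$.
\item[(V3)] If $\ell$ comes within $b$ of $v$ and afterwards within $b$ of $w$, then $d_v\le Ce^{-a\,d_X(v,w)}d_w$ on the set $\{y\mid d_w(\ell^-,y)\ge c_0\}$.
\item[(V4)] If $\ell(i)$ is a nearest point of $\ell$ to $v$, then $d_X(v,\ell(j))$ is within $\delta$ of $d_X(v,\ell)+|i-j|$ for all $j$. If also $\ell(j)$ is a nearest point to $w$ and $j-i>\delta$, then every geodesic from $v$ to $w$ comes within $\delta$ of each of $\ell(i),\dots,\ell(j)$.
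\end{enumerate}

Set $\mathcal G_v=\{(x,y)\mid d_v(x,y)>3c_0\}$. A \emph{box at $v$} is a non-empty product $U^-\times U^+\subset\mathcal G_v$. A line \emph{passes} the box if $\ell^\pm\in U^\pm$, in which case it comes within $b$ of $v$.

Suppose that $\ell$ and $\ell'$ both pass a box at $v$ and a box at $w$, with $d_X(v,w)$ large. Then they approach $v$ and $w$ in the same order. Indeed, if $\ell$ approached $v$ first and $\ell'$ approached $w$ first, then $d_v(\ell'^-,\ell^+)$ would be small, although $(\ell'^-,\ell^+)\in\mathcal G_v$. Every separation constant $T$ below is an integer greater than $10b$ and large enough for this to apply when $d_X(v,w)\ge T$.

\section{Projective Anosov Representations}

\subsection{Reflection representations}
Let $(W,S)$ be a right-angled Coxeter system with $S$ finite. Choose numbers $A_{ss'}=A_{s's}$ for $s\ne s'$, equal to $0$ if $s,s'$ commute and at least $1$ otherwise. Define a bilinear form on $\mathbb R^S$ by $\langle e_s,e_s\rangle=1$ and $\langle e_s,e_{s'}\rangle=-A_{ss'}$. The reflections $R_s(z)=z-2\langle e_s,z\rangle e_s$ define a representation of $W$ preserving this form. The map $R_s$ changes only the $s$-coordinate:
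\begin{equation}\label{reflection}
z_s\longmapsto-z_s+2\sum_{s'\ne s}A_{ss'}z_{s'}.
\end{equation}

\begin{theorem}[{Douba--Fl\'echelles--Weisman--Zhu~\cite[Theorem~1.5]{DFWZ}}]\label{dfwz}
Suppose that all principal minors of $(\langle e_s,e_{s'}\rangle)$ are non-zero. Then this representation restricts to a projective Anosov representation on every hyperbolic subgroup of $W$ that is quasiconvex in the Cayley graph of $(W,S)$.
\end{theorem}

\subsection{From singular values to dimension}
Let $\Gamma'\subset\Gamma$ have finite index, and choose $h$ so that $\Gamma'$ has at most $e^{hn}$ elements of length $n$. Let $\rho:\Gamma'\to\mathsf{GL}(d,\mathbb R)$ be projective Anosov. It has continuous equivariant limit maps $\xi^1$ and $\xi^{d-1}$, with $\xi^1(x)\not\subset\xi^{d-1}(y)$ for $x\neq y$. There is $\epsilon_0>0$ such that
\begin{equation}\label{expansion}
\|\rho(\gamma)z\|\ge\epsilon_0\,\sigma_1(\rho(\gamma))\|z\|
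\end{equation}
whenever $\gamma$ lies on a geodesic ray from $\mathrm{id}$ to $x$ and $z\in\xi^1(\gamma^{-1}x)$. Indeed, along a sequence of counterexamples we could assume $\gamma_n^{-1}\to y$ and $\gamma_n^{-1}x_n\to x'\ne y$. The Cartan repelling hyperplanes of $\rho(\gamma_n)$ converge to $\xi^{d-1}(y)$ (see \cite{BPS}), which is transverse to $\xi^1(x')$, a contradiction.

\begin{lemma}\label{dimension}
Suppose that $d\ge k+2$ and $\log\frac{\sigma_1}{\sigma_{k+2}}(\rho(\gamma))\ge\lambda|\gamma|-O(1)$ with $\lambda>h$. Then $\overline{\dim}_B\Lambda^1(\rho)$ and $\alpha(\rho)$ are at most $k+h/\lambda$.
\end{lemma}

\begin{proof}
For $0<s\le1$, the terms of the affine series at $k+s$ are $O(e^{-s\lambda|\gamma|})$. This gives the bound on $\alpha(\rho)$.

By \eqref{expansion}, for each $n$, every point of $\Lambda^1(\rho)$ is within $O(e^{-\lambda n})$ of the projective $k$-plane spanned by the first $k+1$ left singular vectors of some $\rho(\gamma)$ with $|\gamma|=n$. So $O(e^{hn}e^{k\lambda n})$ balls of radius $e^{-\lambda n}$ cover $\Lambda^1(\rho)$.
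\end{proof}

\begin{lemma}\label{irreducible}
Suppose that $\rho$ preserves a nondegenerate quadratic form. Then it has a faithful, strongly irreducible, projective Anosov subquotient $\rho'$ that preserves a nondegenerate quadratic form. Its dimension is at least $k+2$, and $\frac{\sigma_i}{\sigma_1}(\rho'(\gamma))=O\big(\frac{\sigma_i}{\sigma_1}(\rho(\gamma))\big)$ for each $i\le\dim\rho'$.
\end{lemma}

\begin{proof}
Here $\xi^{d-1}(x)=\xi^1(x)^\perp$. Let $V_1$ be the span of $\Lambda^1(\rho)$, let $V_0=V_1\cap V_1^\perp$, and let $\rho'$ be the action on $V_1/V_0$. Passing to a subquotient does not increase singular values. By transversality, the compact set $\Lambda^1(\rho)$ misses $\mathbb P(V_0)$. Since every element lies at bounded distance from a ray issuing from $\mathrm{id}$, \eqref{expansion} shows that $\sigma_1(\rho'(\gamma))$ and $\sigma_1(\rho(\gamma))$ are comparable. This proves the estimate. So $\rho'$ is projective Anosov, and it is faithful because $\Gamma'$ is torsion-free.

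The limit set of $\rho'$ is the image of $\Lambda^1(\rho)$. It spans $V_1/V_0$, has topological dimension $k$, and lies in a quadric hypersurface. Hence $\dim V_1/V_0\ge k+2$. Finally, let $V\ne0$ be invariant under a finite-index subgroup. That subgroup contains an element $\gamma$, with fixed points $\gamma^\pm\in\partial\Gamma$, such that $V$ is not orthogonal to the image of $\xi^1(\gamma^-)$. Then $V$ contains the image of $\xi^1(\gamma^+)$, and by minimality the whole limit set.
\end{proof}

\section{Gate Systems}\label{secgates}

Let $\Gamma_1\subset\Gamma$ have finite index. A \emph{box system} for $\Gamma_1$ is a set $\mathcal B$ on which $\Gamma_1\times\mathbb Z/2$ acts freely with finitely many orbits, together with an equivariant assignment of a vertex $v_B$ and a box $B^-\times B^+$ at $v_B$ to each $B\in\mathcal B$. In particular, $\bar B^\pm=B^\mp$.

\begin{definition}\label{defgate}
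A box system is a \emph{$T$-gate system}, and its elements are \emph{gates}, if the sets $B^\pm$ are open and have $d_{v_B}$-diameter at most $1/T$, and if there is $\mu>0$ such that the following holds whenever a line passes distinct $B,B'\in\mathcal B$:
\begin{enumerate}
\item $d_X(v_B,v_{B'})\ge T$;
\item if the line approaches $v_B$ first, then $B^+$ contains the open $\mu$-neighborhood of $B'^+$ for $d_{v_{B'}}$.
\end{enumerate}
In the situation of (2) we write $B\prec B'$. Reversing the line gives $\bar B'\prec\bar B$.
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{gates}
For every $T$, there are a finite-index subgroup $\Gamma_1$ and $T$-gate systems $\mathcal B_0,\dots,\mathcal B_k$ for $\Gamma_1$ such that every line passes a gate of one of them.
\end{theorem}

The space $\mathcal G$ can have dimension $2k$, so covering it directly would take $2k+1$ systems. Instead, we first construct $k$ systems whose complement contains no continuum $\{x\}\times K$ other than a point. We then show that a single further system covers this complement. Both steps use the two tools below.

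\subsection{Markers and saturation}
The first tool is a cross-section with long return times. It is proved in Appendix~\ref{app}, by the method that Bonatti--Crovisier~\cite{BC} used to build topological towers.

\begin{proposition}\label{markers}
Let $\Gamma_1$ have finite index and displacement greater than $(8k+2)T$. There is a set $\mathcal M$ of \emph{markers}, on which $\Gamma_1\times\mathbb Z/2$ acts freely with finitely many orbits, and there is an equivariant assignment of vertices $v_m$ and sets $A_m\subset O_m\subset\mathcal G_{v_m}$, with $A_m$ compact and $O_m$ open, such that:
\begin{enumerate}
\item if $m\ne m'$ and $O_m\cap O_{m'}\ne\emptyset$, then $d_X(v_m,v_{m'})\ge T$;
\item for every vertex $v$, the sets $A_m$ with $d_X(v,v_m)\le(4k+1)T$ cover $\mathcal L_v$.
\end{enumerate}
\end{proposition}

The second tool turns separation into nesting. It is a two-sided equivariant form of the saturation of colored coverings used in \cite{BDS}.

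\begin{lemma}\label{saturation}
Let $0<c<1$, let $T$ be large enough in terms of $c$, and let $0<r<1/(2T)$. Let $\mathcal B$ be a box system with boxes $U_B^-\times U_B^+$ whose factors have $d_{v_B}$-diameter at most $r$. Write $U_B^\pm[s]$ for the open $scr$-neighborhood of $U_B^\pm$ for $d_{v_B}$, and put $Q_B[s]=U_B^-[s]\times U_B^+[s]$. Assume that $Q_B[1]\subset\mathcal G_{v_B}$, and that
\begin{equation}\label{sparse}
B\ne B',\quad Q_B[1]\cap Q_{B'}[1]\ne\emptyset\quad\Longrightarrow\quad d_X(v_B,v_{B'})\ge T.
\end{equation}
Then there are sets $B^\pm\supset U_B^\pm$ making $\mathcal B$ a $T$-gate system.
\end{lemma}

\begin{proof}
We require $\kappa:=e^{-a(T-6b)}\le c/(32C^2)$. Fix $B$, and measure distances with $d_{v_B}$ unless otherwise stated. Let $\mathcal F$ be the set of $B'\neq B$ such that some line passes $Q_B[\frac12]$ and $Q_{B'}[\frac12]$ and approaches $v_B$ first. For $B'\in\mathcal F$ put
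\[
Y_{B'}=U^+_{B'}[\tfrac12],\qquad\lambda_{B'}=re^{-a\,d_X(v_B,v_{B'})}\le\kappa r.
\]
Applying (V3) to the line and to its reverse gives
\begin{equation}\label{small}
\diam Y_{B'}\le3C\lambda_{B'}<cr/2,\qquad\diam_{d_{v_{B'}}}U_B^-[\tfrac12]\le3C\lambda_{B'}<cr/2.
\end{equation}

\textbf{Step 1.} \emph{If $B',B''\in\mathcal F$ are distinct, $\lambda_{B''}\le\lambda_{B'}$, and $\operatorname{dist}(Y_{B'},Y_{B''})<c\lambda_{B'}/(2C)$, then $\lambda_{B''}\le\kappa\lambda_{B'}$.}

By (V2), some $y\in Y_{B''}$ lies in $U^+_{B'}[1]$. Take any $x\in U_B^-$. By \eqref{small}, the pair $(x,y)$ lies in all three of $Q_B[1]$, $Q_{B'}[1]$ and $Q_{B''}[1]$. Thus $d_X(v_{B'},v_{B''})\ge T$. A line from $x$ to $y$ comes within $b$ of the three vertices and approaches $v_B$ first. So the distances from $v_B$ to $v_{B'}$ and to $v_{B''}$ differ by at least $T-6b$, as claimed.

\textbf{Step 2.} Call a finite subset of $\mathcal F$ \emph{linked} if the intersection graph of its sets $Y_{B'}$ is connected, and call the union of these sets its \emph{support}. \emph{If $B'$ maximizes $\lambda$ in a linked set, then the support lies within $4C\kappa\lambda_{B'}$ of $Y_{B'}$. In particular, it has diameter at most $4C\lambda_{B'}$.}

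We use induction on the cardinality. Remove $B'$, take a component of what remains, and let $B''$ maximize $\lambda$ in it. The support of this component meets $Y_{B'}$. By induction,
\[
\operatorname{dist}(Y_{B'},Y_{B''})\le4C\kappa\lambda_{B''}<c\lambda_{B'}/(2C).
\]
By Step 1, the support of the component has diameter at most $4C\lambda_{B''}\le4C\kappa\lambda_{B'}$. This completes the induction.

\textbf{Step 3.} Let $B^+$ be the union of $U_B^+[\frac18]$ and all supports of linked sets that meet $U_B^+[\frac18]$. Put $B^-=\bar B^+$. These sets are open and depend equivariantly on $B$. Supports have diameter at most $4C\kappa r\le cr/8$, so $B^\pm\subset U_B^\pm[\frac14]$.

Suppose that a line passes the new boxes of $B\ne B'$ and approaches $v_B$ first. Then $B'\in\mathcal F$ and $Y_{B'}$ meets $B^+$, so $Y_{B'}\subset B^+$. As $Y_{B'}$ contains the $cr/4$-neighborhood of $B'^+$ for $d_{v_{B'}}$, Definition~\ref{defgate} holds with $\mu=cr/4$.
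\end{proof}

\subsection{The first $k$ systems}
Buyalo--Lebedeva~\cite{BL} proved that the capacity dimension of $\partial X$ equals $k$. Explicitly, there is $c\in(0,1)$ such that, for every vertex $v$ and all small $r>0$, the space $(\partial X,d_v)$ is covered by the union of $k+1$ finite families $\mathcal U^0,\dots,\mathcal U^k$ of sets of diameter at most $r$, where distinct members of one family are at distance at least $2cr$.

\begin{proposition}\label{firstk}
For every large $T$, there are $T$-gate systems $\mathcal B_1,\dots,\mathcal B_k$ for a finite-index subgroup such that the set $Z\subset\mathcal G$ of pairs lying in none of their boxes contains no set $\{x\}\times K$ with $K$ a non-degenerate continuum.
\end{proposition}

\begin{proof}
Take markers from Proposition~\ref{markers}, and let $m$ run over representatives of their orbits. Choose a continuous $f_m:\partial X\times\partial X\to[0,2k+3]$ that equals $2k+3$ on $A_m$ and vanishes outside $O_m$. Take $r$ so small that each $f_m$ varies by less than $1/4$ on any product of two sets of $d_{v_m}$-diameter at most $3r$. Let $\mathcal U^0,\dots,\mathcal U^k$ be the families above for $d_{v_m}$.

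For $1\le j\le k$, we put in $\mathcal B_j$ the following boxes at $v_m$, where $0\le i\le k$, $U\in\mathcal U^i$ and $U'\in\mathcal U^j$:
\begin{itemize}
\item the products $U\times U'$ that meet $\{|f_m-(i+1)|\le1/4\}$;
\item the products $U'\times U$ that meet $\{|f_m-(k+2+i)|\le1/4\}$.
\end{itemize}
Extend all these data equivariantly to the other markers.

On an enlarged box $Q_B[1]$, the function $f_m$ differs by less than $1/2$ from the positive integer used to select $B$. Hence $Q_B[1]\subset O_m$, and enlarged boxes of one marker selected by different integers are disjoint. Those in $\mathcal B_j$ selected by the same integer are disjoint because the families $\mathcal U^i$ and $\mathcal U^j$ are separated. Together with Proposition~\ref{markers}(1), this gives \eqref{sparse} for each $\mathcal B_j$. We enlarge the boxes to gates by Lemma~\ref{saturation}.

Suppose that $\{x\}\times K\subset Z$, where $K$ is a continuum containing distinct points $y,y'$. By Proposition~\ref{markers}(2), there are markers $m$ with $(x,y)\in A_m$ and $v_m$ arbitrarily close to $y$. For such an $m$ we have $(x,y')\notin\mathcal G_{v_m}$, so $f_m(x,\cdot)$ maps $K$ onto $[0,2k+3]$.

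Choose $i$ and $U\in\mathcal U^i$ with $x\in U$. Since both kinds of products were included, there is an integer $n\in[1,2k+2]$ such that every $U\times U'$ with $U'\in\mathcal U^1\cup\dots\cup\mathcal U^k$ that meets $\{|f_m-n|\le1/4\}$ lies in a gate. This holds whether $m$ is a translate of a representative or of its reverse.

Pick $y_1\in K$ with $f_m(x,y_1)=n$. As $\{x\}\times K\subset Z$, every point of $K$ within $3r$ of $y_1$ belongs to a member of $\mathcal U^0$. Let $U_0\in\mathcal U^0$ contain $y_1$. Then $K\cap U_0$ is at distance at least $2cr$ from $K\setminus U_0$. Both sets are non-empty, the second because it contains $y'$. This contradicts the connectedness of $K$.
\end{proof}

\subsection{The last system}
The set $Z$ is closed in $\mathcal G$, and it is invariant under reversal and under a finite-index subgroup. Put
\[
Y_v=\{y\in\partial X\mid(x,y)\in Z\cap\mathcal G_v\text{ for some }x\}.
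\]

\begin{lemma}\label{disconnected}
There is $c'\in(0,1)$ such that, for all $v$ and all $0<r<c'$, every finite sequence in $(Y_v,d_v)$ with steps less than $2c'r$ has diameter at most $r$.
\end{lemma}

\begin{proof}
Otherwise, for each large $n$ there are a vertex $v$, a number $r<1/n$, and a sequence $y_0,\dots,y_p$ in $Y_v$ with steps at most $r/n$ and diameter in $[r,2r]$. Choose $x_i$ with $(x_i,y_i)\in Z\cap\mathcal G_v$, and a line $\ell$ from $x_0$ to $y_0$. Let $w$ be a vertex of $\ell$ beyond $v$ with
\[
e^{-a}c_0\le2Cre^{a\,d_X(v,w)}\le c_0.
\]
By (V2), in the metric $d_w$ the sequence $(y_i)$ has diameter at most $c_0$ and steps at most $c_0/n$. By (V1), $d_w(x_0,y_i)\ge3c_0$. So (V3) bounds the $d_w$-diameter of $(y_i)$ below by $e^{-a}c_0/(2C^2)$. Moreover $d_v(x_i,y_0)\ge c_0$, so (V3) for the reversed line gives $d_w(x_i,x_0)=O(r)$.

After translating and passing to a subsequence, $w$ is independent of $n$, the sets $\{x_i\}$ converge to a point $x$, and the sets $\{y_i\}$ converge to a non-degenerate continuum $K\not\ni x$. Then $\{x\}\times K\subset Z$, contrary to Proposition~\ref{firstk}.
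\end{proof}

\begin{proof}[Proof of Theorem~\ref{gates}]
We may assume that $T$ is large. Take $\mathcal B_1,\dots,\mathcal B_k$ from Proposition~\ref{firstk}. Choose $T'\ge T$ large enough for Lemma~\ref{saturation} with the constant $c'$. Apply Proposition~\ref{markers} with $T'$ to a sufficiently deep finite-index subgroup $\Gamma_1$ of the subgroup already chosen.

Partition each $Y_{v_m}$ into classes, two points being equivalent if a sequence in $Y_{v_m}$ with steps less than $2c'r$ joins them. By Lemma~\ref{disconnected}, the classes have diameter at most $r$. Their mutual distances are at least $2c'r$. Let $\mathcal B_0$ consist, for each marker $m$, of the products of two classes that meet $A_m$, regarded as boxes at $v_m$. For small $r$ the enlarged boxes lie in $O_m$, so Lemma~\ref{saturation} turns $\mathcal B_0$ into a $T$-gate system.

Every $(x,y)\in Z$ lies in some $A_m$. Then $x,y\in Y_{v_m}$, because $Z$ is invariant under reversal. Hence $\mathcal B_0$ covers $Z$.
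\end{proof}

\section{The Right-Angled Coxeter Group}\label{seccoxeter}

\subsection{The hyperplane of a gate}

\begin{lemma}\label{hyperplane}
There are integers $\beta$ and $T$ such that every gate $B$ of a $T$-gate system can be assigned, equivariantly, a hyperplane $H_B=H_{\bar B}$ with these properties:
\begin{enumerate}
\item Every line $\ell$ passing $B$ crosses $H_B$, always into the same side, called the \emph{positive side} for $B$. The nearest-point projection of $N(H_B)$ to $\ell$ lies within $\beta$ of $v_B$.
\item If $B\prec B'$, then $H_{B'}$ is disjoint from $H_B$ and lies on the positive side for $B$. Every geodesic between $N(H_B)$ and $N(H_{B'})$ comes within $\beta+\delta$ of both $v_B$ and $v_{B'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to choose $H_B$ for one gate in each orbit. Let $M$ bound the number of hyperplanes $H$ for which $N(H)$ meets a given ball of radius $\delta$. Fix a line $\ell$ passing $B$ with $d_X(\ell(0),v_B)\le b$. Among the $2M+1$ hyperplanes crossed between times $0$ and $2M+1$, choose $H_B$ so that $N(H_B)$ misses the $\delta$-balls about $\ell(-\delta-1)$ and $\ell(2M+\delta+2)$. By convexity and (V4), $N(H_B)$ projects to $\ell$ between these two points.

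Let $\ell'$ be another line passing $B$. Since $B^\pm$ have diameter at most $1/T$, we can parametrize $\ell'$ so that it stays uniformly close to $\ell$ on an interval $[-n_0,n_0]$, where $n_0\to\infty$ as $T\to\infty$. By the distance formula in (V4), for large $T$ the set $N(H_B)$ projects to $\ell'$ within a uniform distance $\beta$ of $v_B$. The same formula shows that $\ell(\pm n_0)$ are far from $N(H_B)$, so $\ell'(\pm n_0)$ lie on the same sides of $H_B$ as they do. This proves (1).

For (2), take $T\ge10(\beta+b+\delta)$ and apply (1) and (V4) to a line passing both gates.
\end{proof}

From now on, fix this $T$, and fix $\Gamma_1$ and $\mathcal B_0,\dots,\mathcal B_k$ from Theorem~\ref{gates}. The relation $\prec$ is used only within one system.

Consider a segment $\ell[0,n]$ of a line. Let $N$ be the number of gates $B$, in all $k+1$ systems, such that $\ell$ passes $B$ and the segment crosses $H_B$. Gates are open and each $\mathcal L_v$ is compact. So there is $L_0$ such that every line through a vertex $v$ passes a gate $B$ with $d_X(v,v_B)\le L_0$. By Lemma~\ref{hyperplane}(1), there is $\theta>0$ such that for all segments
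\begin{equation}\label{density}
N\ge\theta n-1.
\end{equation}

\begin{lemma}\label{run}
There is $E\ge1$ with the following property. If $B_1\prec\dots\prec B_p$, and a line $\ell$ comes within $\beta+\delta$ of $v_{B_1}$ and afterwards within $\beta+\delta$ of $v_{B_p}$, then $\ell$ passes $B_j$ for $E<j\le p-E$.
\end{lemma}

\begin{proof}
Take $x\in B_1^-$ and $y\in B_p^+$. By nesting, $(x,y)$ lies in all the boxes. A line from $x$ to $y$ therefore approaches $v_{B_1},\dots,v_{B_p}$ in this order, at times at least $T-2b$ apart. By hyperbolicity, the rays from $v_{B_j}$ to $y$ and to $\ell^+$ both come uniformly close to $v_{B_p}$. Hence $d_{v_{B_j}}(y,\ell^+)=O(e^{-a(p-j)})$. When $p-j$ is large this is less than $\mu$, and then $\ell^+\in B_{j-1}^+$. The argument for $\ell^-$ is symmetric.
\end{proof}

\subsection{Sheets}
Fix an integer $D\ge1$ with
\begin{equation}\label{choiceofD}
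\frac{(k+2)(2E+1)}{D}\le\frac{\theta}{2(k+1)}.
\end{equation}
Then fix a finite-index subgroup $\Gamma_2\subset\Gamma_1$ of displacement greater than $2(D+\beta+\delta+1)$. Let $J$ be the finite set of $(\Gamma_2\times\mathbb Z/2)$-orbits of gates.

A \emph{sheet} over $H$ is an element $(H,j)\in\mathcal H\times J$. The group $\Gamma_2$ acts on sheets through the first factor, and $\Delta$ is defined on sheets through their hyperplanes. A gate $B$ with orbit $[B]$ determines the sheet $u(B)=u(\bar B)=(H_B,[B])$. We give each pair of distinct sheets $u,u'$ one of three $\Gamma_2$-invariant \emph{types}:
\begin{itemize}
\item \emph{light}, if $\Delta(u,u')>D$;
\item \emph{heavy}, if $\Delta(u,u')\le D$ and $\{u,u'\}=\{u(B),u(B')\}$ for some $B\prec B'$;
\item \emph{commuting}, in all other cases.
\end{itemize}
By Lemma~\ref{hyperplane}(2), pairs with $\Delta=0$ are commuting.

\begin{lemma}\label{cover}
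There is a finite-index normal subgroup $\Gamma'\subset\Gamma_2$ with the following property. If $\gamma\in\Gamma'$, and $\Delta(H,H')$ and $\Delta(H,\gamma H')$ are both at most $2D+1$, then $(H,H')$ and $(H,\gamma H')$ lie in one $\Gamma_2$-orbit. In particular, $\Delta(H,\gamma H)\le2D+1$ implies $\gamma H=H$.
\end{lemma}

\begin{proof}
Choose representatives of the finitely many $\Gamma_2$-orbits of ordered pairs with $\Delta\le2D+1$, so that first entries in the same orbit are equal. Write $\Gamma_H$ for the stabilizer of $H$ in $\Gamma_2$. For distinct representatives $(H,H')$ and $(H,gH')$ with $g\in\Gamma_2$, the double coset $\Gamma_Hg\Gamma_{H'}$ does not contain the identity. By Theorem~\ref{separable}, some finite-index normal subgroup $\Gamma'$ misses all these double cosets. This gives the property when $(H,H')$ is a representative, and normality gives it in general.
\end{proof}

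Let $S$ be the finite set of $\Gamma'$-orbits of sheets, and call the orbit $[u]$ the \emph{letter} of $u$. If two distinct letters have representatives with $\Delta\le2D+1$, give them the type of these representatives. Otherwise declare them light. By Lemma~\ref{cover} this is well defined, and
\begin{equation}\label{local}
\begin{gathered}
\text{distinct sheets with $\Delta\le2D+1$ have distinct letters,}\\
\text{and the pair of letters has the same type as the pair of sheets.}
\end{gathered}
\end{equation}
Let $W$ be the right-angled Coxeter group on $S$ in which exactly the pairs of commuting type commute.

\subsection{The quasiconvex embedding}
For $H\in\mathcal H$, let $\omega(H)\in W$ be the product of the letters of the $|J|$ sheets over $H$. It is an involution, and $\omega(H)$ commutes with $\omega(H')$ when $H$ and $H'$ cross. For an edge path from $v$ to $w$ crossing $H_1,\dots,H_n$, put
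\[
\omega(v,w)=\omega(H_1)\cdots\omega(H_n).
\]
Since $X$ is simply connected, this is independent of the path. It is invariant under $\Gamma'$. So for a fixed vertex $o$, the formula $\phi(\gamma)=\omega(o,\gamma o)$ defines a homomorphism $\phi:\Gamma'\to W$.

Fix an order on $J$. A geodesic of length $n$ then gives a word of length $|J|n$ in $S$. Its positions are the sheets over $H_1,\dots,H_n$, and we say that a sheet over $H_i$ has \emph{time} $i$. Let $\lhd$ be the transitive relation on positions generated by the rule that $u\lhd u'$ if $u$ occurs before $u'$ and their letters do not commute. Then
\begin{equation}\label{order}
u\text{ occurs before }u'\text{ and }\Delta(u,u')>D\quad\Longrightarrow\quad u\lhd u'.
\end{equation}
To see this, cut a longest chain between the two hyperplanes into steps of lengths between $D+1$ and $2D+1$, and apply \eqref{local} to each step.

\begin{proposition}\label{quasiconvex}
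The homomorphism $\phi$ is injective, and its image is quasiconvex in the Cayley graph of $(W,S)$.
\end{proposition}

\begin{proof}
We use Tits' solution of the word problem (see \cite{Dav}). A word is reduced if any two occurrences of a letter are separated by a letter not commuting with it, and two reduced words for the same element differ by commutations.

Suppose that two positions in the word of a geodesic have the same letter. By \eqref{local}, their hyperplanes satisfy $\Delta>2D+1$. Consider the hyperplane $D+1$ steps along a longest chain between them. It is crossed between the two positions, and its letters do not commute with the given letter. So the word is reduced. Hence $\phi(\gamma)$ has length $|J|\,d_X(o,\gamma o)$, and $\phi$ is injective.

Now fix a geodesic from $o$ to $\gamma o$. Any vertex of a geodesic from $\mathrm{id}$ to $\phi(\gamma)$ in $W$ is the product of the letters in a set $I$ of positions that is downward closed for $\lhd$. Partially order the crossed hyperplanes by declaring $H<H'$ if they are disjoint and $H$ is crossed first. Let $I'$ be the downward closure of the set of hyperplanes that carry a sheet in $I$. Some vertex $v$ of $X$ is separated from $o$ exactly by $I'$. The set $I''\supset I$ of all sheets over $I'$ is downward closed for $\lhd$, and its product is $\omega(o,v)$.

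The hyperplanes carrying a sheet of $I''\setminus I$ contain no chain with $D+2$ elements. Otherwise, by \eqref{order}, every sheet over the least element would precede a member of $I$ for $\lhd$, and so would belong to $I$. Antichains have at most $\dim X$ elements, so $|I''\setminus I|\le|J|(D+1)\dim X$. Thus our vertex is uniformly close to $\omega(o,v)$, which is uniformly close to $\phi(\Gamma')$ by cocompactness.
\end{proof}

\section{Singular Values and Hausdorff Dimension}\label{secsingular}

For $t\ge1$, let $A_{ss'}$ be $0$, $A_0$ or $A_0t$ according as the pair $s,s'$ is commuting, light or heavy. The principal minors of the resulting form are polynomials in $(A_0,t)$ that equal $1$ when $A_0=0$. Fix an integer $A_0\ge1$ for which none of them vanishes at $t=1$. Then none of them vanishes for large $t$.

Let $\rho_t$ be the composition of $\phi$ with the reflection representation. Its entries lie in $\mathbb Z[t]$. By Theorem~\ref{dfwz} and Proposition~\ref{quasiconvex}, for large $t$ it is projective Anosov and preserves a nondegenerate form. In particular, $d=|S|\ge k+2$ by Lemma~\ref{irreducible}.

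Fix a segment $\ell[0,n]$ of a line, with word $s_1\cdots s_{|J|n}$, and let $N$ be as in \eqref{density}. We estimate the singular values of
\[
g=R_{s_{|J|n}}\cdots R_{s_1},
\]
which is the image of $\omega(\ell(n),\ell(0))$.

\subsection{Lower bound of $\sigma_1$}

\begin{proposition}\label{lower}
$\sigma_1(g)\ge d^{-1/2}\,t^{\,N/(k+1)-n/D-1}$.
\end{proposition}

\begin{proof}
Start with the vector $z$ given by $z_s=0$ if $s$ is central in $W$ and $z_s=1$ otherwise. Apply $R_{s_1},R_{s_2},\dots$ in turn. We claim that whenever a reflection $R_s$ is applied,
\begin{equation}\label{monotone}
z_s^{\mathrm{new}}\ge\sum_{s'\ne s}A_{ss'}z_{s'}\ge z_s^{\mathrm{old}}.
\end{equation}
By \eqref{reflection}, the first inequality follows from the second. We prove the second by induction, so we may assume that no coordinate has decreased so far. It is trivial for central $s$. At the first occurrence of a non-central $s$, we have $z_s=1\le z_{s'}$ for any $s'$ not commuting with $s$. At a later occurrence, some $s'$ not commuting with $s$ has appeared since the previous one, because the word is reduced. That step made $z_{s'}\ge z_s$, and $z_s$ has not changed since. This proves \eqref{monotone}.

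Let $\nu(u)$ be the value of the coordinate $[u]$ just after the position $u$. By \eqref{monotone}, $\nu$ is non-decreasing along $\lhd$. Moreover, $\nu(u')\ge t\,\nu(u)$ if $u$ occurs before $u'$ and their letters form a heavy pair.

One of the $k+1$ systems contains $p\ge N/(k+1)$ of the gates counted by $N$. If $p\le1$, the bound follows from $|\det g|=1$. Otherwise list these gates along $\ell$ as $B_1\prec\dots\prec B_p$. Their sheets occur in this order. At most $n/D$ of the consecutive pairs have $\Delta>D$, and these are related by $\lhd$ because of \eqref{order}. All the other consecutive pairs are heavy. Since $\nu(u(B_1))\ge1$, the final vector has a coordinate of size at least $t^{p-1-n/D}$. The initial vector has norm at most $\sqrt d$.
\end{proof}

\subsection{Upper bound of $\sigma_1\cdots\sigma_{k+2}$}
A \emph{run} is an increasing sequence of positions $u_1,\dots,u_p$ in which consecutive members have non-commuting letters and times differing by at most $D$.

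\begin{lemma}\label{genuine}
All but at most $2E$ members of a run have the form $u(B)$ for a gate $B$ that $\ell$ passes.
\end{lemma}

\begin{proof}
We may assume $p\ge3$. Consecutive members have $\Delta\le D$, so by \eqref{local} they form a heavy pair of sheets. Reversing both gates if necessary, we find $B_j\prec B'_{j+1}$ with $u(B_j)=u_j$ and $u(B'_{j+1})=u_{j+1}$. By Lemma~\ref{hyperplane}(2), $\ell$ comes within $\beta+\delta$ of $v_{B_j}$ and of $v_{B'_{j+1}}$ between the times of $u_j$ and $u_{j+1}$.

Let $1<j<p$. The gates $B_j$ and $B_j'$ lie in the same $(\Gamma_2\times\mathbb Z/2)$-orbit, and their vertices are at distance at most $2(D+\beta+\delta+1)$. By the choice of $\Gamma_2$, the gate $B'_j$ is $B_j$ or $\bar B_j$. In the second case, $B_j\prec\bar B_{j-1}$ and $B_j\prec B'_{j+1}$. Then the hyperplanes of $u_{j-1}$ and $u_{j+1}$ lie on the same side of $H_{B_j}$. This is impossible, since $\ell$ crosses $H_{B_j}$ exactly once, and does so between them.

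Thus $B_1\prec\dots\prec B_{p-1}\prec B'_p$, and Lemma~\ref{run} applies.
\end{proof}

The next proof expands minors over families of disjoint paths, as in the Lindstr\"om--Gessel--Viennot lemma.

\begin{proposition}\label{upper}
There is $K\ge1$, independent of $t$ and of the segment, such that
\[
\sigma_1(g)\cdots\sigma_{k+2}(g)\le K^{n+1}\,t^{\,N+2E(k+2)(n/D+1)}.
\]
\end{proposition}

\begin{proof}
The left side is the norm of $g$ on $\bigwedge^{k+2}\mathbb R^S$. This space has a basis $(e_I)$ indexed by the subsets $I\subset S$ with $k+2$ elements. If $s\in I$, then $R_se_I=-e_I$. If $s\notin I$, then
\[
R_se_I=e_I+\sum_{s'\in I}\pm2A_{ss'}\,e_{(I\setminus\{s'\})\cup\{s\}}.
\]
Think of $I$ as the locations of $k+2$ tokens. Expanding $ge_I$ letter by letter gives at most $(k+3)^{|J|n}$ non-zero terms. In each term, at each position $u$, either no token moves, or exactly one token jumps to $[u]$ from a letter not commuting with $[u]$. Each jump contributes a factor of absolute value at most $2A_0t$. So it suffices to bound the number of jumps in a term.

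For each token, list the positions at which it jumps. These $k+2$ lists are disjoint, and consecutive members of a list have non-commuting letters. Cutting a list wherever the time increases by more than $D$ divides it into at most $n/D+1$ runs. By Lemma~\ref{genuine}, all but $2E(k+2)(n/D+1)$ of the listed positions are sheets of gates that $\ell$ passes. There are at most $N$ such positions.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{singular}]
Below, $C_t$ denotes constants that do not depend on the segment. By Propositions~\ref{lower} and~\ref{upper},
\[
\Big(\frac{\sigma_{k+2}}{\sigma_1}(g)\Big)^{k+2}\le\frac{\sigma_1(g)\cdots\sigma_{k+2}(g)}{\sigma_1(g)^{k+2}}\le C_tK^n\,t^{-\frac N{k+1}+\frac{(k+2)(2E+1)}Dn}.
\]
By \eqref{density} and \eqref{choiceofD}, the right side is at most $C_t\big(Kt^{-\theta/(2k+2)}\big)^n$. Therefore, for large $t$,
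\[
\log\frac{\sigma_1}{\sigma_{k+2}}(g)\ge\frac{\theta\log t}{4(k+1)(k+2)}\,n-C_t.
\]
Any two vertices of $X$ lie uniformly close to a common line. Given $\gamma\in\Gamma'$, choose the segment with $\ell(0)$ close to $\gamma o$ and $\ell(n)$ close to $o$. Then $n\ge d_X(o,\gamma o)-O(1)$, and
\[
\phi(\gamma)=\omega(o,\ell(n))\,\omega(\ell(n),\ell(0))\,\omega(\ell(0),\gamma o).
\]
The outer factors range over a finite set, so $\rho_t(\gamma)$ and $g$ have comparable singular values. Since $d_X(o,\gamma o)$ is comparable to $|\gamma|$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho$ be the subquotient of $\rho_t$ given by Lemma~\ref{irreducible}. By Theorem~\ref{singular}, Lemma~\ref{dimension} applies to $\rho$ with $\lambda=c\log t$. So $\overline{\dim}_B\Lambda^1(\rho)$ and $\alpha(\rho)$ are at most $k+h/(c\log t)$, which is less than $k+\epsilon$ for large $t$. On the other hand, every projective Anosov limit set of $\Gamma'$ is homeomorphic to $\partial\Gamma$, so its Hausdorff dimension is at least $k=\vcd(\Gamma)-1$ by \cite{Szp,BM}.
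\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Let $j\le k$. By Theorem~\ref{psw} we have $\alpha(\rho)\ge k$, so the affine series diverges at $k-1+s$ for $0<s<1$. Its terms are at most $(\sigma_{j+1}/\sigma_1)^{k-j+s}$. Hence $\delta_j(\rho)\ge k-j+1=\vcd(\Gamma)-j$.

Let $j\ge k+1$, and let $\rho$ be the direct sum of $\rho_t$ and a trivial representation of dimension $j$. Then $\sigma_1(\rho(\gamma))=\sigma_1(\rho_t(\gamma))$ and $\sigma_{j+1}(\rho(\gamma))\le\max\{1,\sigma_{k+2}(\rho_t(\gamma))\}$. Since $|\det\rho_t|=1$, we have $\sigma_1^d\ge\sigma_1/\sigma_{k+2}$ on $\rho_t(\Gamma')$. So $\rho$ is projective Anosov, and Theorem~\ref{singular} gives $\delta_j(\rho)\le dh/(c\log t)$. This tends to $0$ as $t\to\infty$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{markers}}\label{app}

Put $n=2k$ and $L=(2n+1)T$, so that $\Gamma_1$ has displacement greater than $2L$. Since $\dim(\partial X\times\partial X)\le n$, the theorem on partitions \cite[Theorem~1.7.9]{Eng} gives the following. If $A_i\subset O_i$ for $0\le i\le n$, with $A_i$ compact and $O_i$ open, then there are open sets $V_i$ with
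\begin{equation}\label{partition}
A_i\subset V_i\subset\operatorname{cl}V_i\subset O_i,\qquad\partial V_0\cap\dots\cap\partial V_n=\emptyset.
\end{equation}

Given a line $\ell$, let $w_j=\ell(2jT)$ for $0\le j\le n$. Choose a compact neighborhood $P$ of $(\ell^-,\ell^+)$ and an open set $P'$, disjoint from its reverse, with $P\subset P'\subset\bigcap_j\mathcal G_{w_j}$. By compactness, we can choose finitely many such data $(w_0,\dots,w_n,P,P')$ so that each $\mathcal L_v$ is covered by the translates $\gamma P$ with $\gamma\in\Gamma_1$ and $\gamma w_0=v$.

We start with $\mathcal M=\emptyset$ and treat the data one at a time. Each step will preserve (1), will shrink none of the sets $A_m$, and will arrange that $P$ is covered by sets $A_m$ with $d_X(v_m,w_0)\le L$. After the last step, (2) holds.

\textbf{General position.} Let $\mathcal M_0$ be the finite set of existing markers with $d_X(v_m,w_0)\le L$. First replace each $O_m$, equivariantly, by an open neighborhood of $A_m$ whose closure lies in $O_m$. Define the \emph{collar} of $m$ to be $\operatorname{cl}O_m\setminus\operatorname{int}A_m$. We arrange that no point lies in $n+1$ collars of members of $\mathcal M_0$.

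By the displacement bound, two members of $\mathcal M_0$ in the same orbit are reverses of each other, and then their collars are disjoint by (1). For $n+1$ members in distinct orbits, apply \eqref{partition}. Replace $A_i$ by $\operatorname{cl}V_i$, and $O_i$ by a small neighborhood of $\operatorname{cl}V_i$ inside $O_i$, and extend these changes equivariantly. The new collars lie close to the sets $\partial V_i$, so they have no common point. This operation only shrinks collars. We may therefore perform it for each of the finitely many such subsets of $\mathcal M_0$ in turn.

\textbf{New markers.} Let $P_0$ be the compact set $P\setminus\bigcup_{m\in\mathcal M_0}\operatorname{int}A_m$. For $0\le j\le n$, define the open set
\[
F_j=P'\setminus\bigcup\{\operatorname{cl}O_m\mid d_X(v_m,w_j)<T\}.
\]
Each marker appearing here belongs to $\mathcal M_0$ and appears for only one $j$. A point of $P_0$ lies in $\operatorname{cl}O_m$ for at most $n$ markers $m\in\mathcal M_0$. So $F_0,\dots,F_n$ cover $P_0$. Choose compact sets $A_j'\subset F_j$ that still cover $P_0$. For each $j$, add a free orbit of markers generated by one with vertex $w_j$ and sets $A'_j\subset F_j$.

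Property (1) holds between a new marker and an old one by the definition of $F_j$. Suppose that two distinct new markers have vertices at distance less than $T$. By the displacement bound and the spacing of the $w_j$, they are reverses of each other. Their open sets are then disjoint, by the choice of $P'$. This completes the step and the proof.\qed

\end{document}
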